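# A short proof that no spiral barrier confines a fire at speed at most 2.6144…

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Zizza proved that a spiral barrier built at speed $\sigma\le\bar\sigma=2.6144\ldots$ cannot confine a fire spreading at unit speed in the plane. Their proof is long and computer-assisted. We give a short, self-contained proof that can be checked by hand. The tangent angle of a confining spiral must satisfy a family of linear inequalities, and integrating them against one exponential gives a contradiction. The proof includes the critical speed and works under a weaker hypothesis.

## 1. Introduction

### The problem

We consider Bressan's blocking problem [2] in the formulation of [1]. Identify the plane with $\mathbb C$. The fire starts from a bounded set $R_0$ containing $0$; the cases of interest are $R_0=\{0\}$ and the open unit disc.

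Given a barrier $Z$, let $R^Z(t)$ be the set of points reachable from $R_0$ by a path of length at most $t$ that avoids $Z$. The arrival time of the fire at $z$ is
$$u(z)=\inf\{t: z\in\overline{R^Z(t)}\}.$$
The barrier is *admissible at speed $\sigma$* if
$$\mathcal H^1\big(Z\cap\overline{R^Z(t)}\big)\le\sigma t\qquad\text{for all }t\ge0 .$$
It *confines the fire* if $\bigcup_t R^Z(t)$ is bounded.

As in [1, §§2.2–2.3], a *spiral* is a barrier $Z=\zeta([0,S])$, parametrized by arc length, with three properties.

* **(S1)** The map $\zeta$ is injective on $[0,S)$, $\zeta(0)=1$, and $Z$ avoids the open unit disc.
* **(S2)** The curve is locally convex and turns counterclockwise. That is, $\zeta'=e^{i\varphi}$ a.e., where $\varphi:[0,S)\to\mathbb R$ is nondecreasing and right-continuous, all its jumps are less than $\pi$, and $0\le\varphi(0)\le\pi/2$.
* **(S3)** The function $u\circ\zeta$ is nondecreasing on $[0,S)$.

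The critical speed is $\bar\sigma=1/\cos\alpha=2.6144\ldots$, where $\alpha=1.1783\ldots$ is the unique solution in $(0,\pi/2)$ of
$$(2\pi+\alpha)\cot\alpha-\ln\frac{2\pi+\alpha}{\sin\alpha}=1. \tag{1}$$

**Theorem 1** (Bianchini–Zizza [1, Theorem 1.11]). *If $\sigma\le\bar\sigma$, no spiral admissible at speed $\sigma$ confines the fire.*

### Previous results

Bressan, Burago, Friend and Jou [3], and independently Klein, Langetepe and Levcopoulos [6], constructed confining spirals for every $\sigma>\bar\sigma$. So Theorem 1 is sharp. In [6] it is also shown that spiralling curves need speed greater than $(1+\sqrt5)/2$.

For unrestricted barriers, every speed greater than $2$ suffices [2], and Bressan conjectured that this is sharp. The lower bound $1$ of [2] was recently raised to $3/2$ by Schmidt [7] and to $1.6262\ldots$ by Bressan and Talamini [4].

To my knowledge, the only previous proof of Theorem 1 is that of [1]. It describes a spiral by a delay equation whose delay depends on the spiral. It then constructs a candidate optimal continuation of every initial arc and proves optimality by a homotopy argument. This leads to about twenty cases, in which the required signs are checked numerically.

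### What is new

We give a direct proof of the following stronger statement.

**Theorem 2.** *Suppose that $\zeta$ satisfies* (S1), (S2) *and*
$$s\le\bar\sigma\,u(\zeta(s))\qquad(0\le s<S). \tag{2}$$
*Then the component of $0$ in $\mathbb C\setminus Z$ is unbounded. In particular, $Z$ does not confine the fire.*

Condition (2) says only that a firefighter who traces $\zeta$ at speed $\bar\sigma$ is never behind the fire. The monotonicity (S3) is not required.

*Theorem 2 implies Theorem 1.* Let $s<S$ and $t>u(\zeta(s))$. By (S3), $\zeta([0,s])\subset\overline{R^Z(t)}$. Admissibility gives $s\le\sigma t\le\bar\sigma t$, and (2) follows. ∎

The idea is as follows. The fire runs along the outside of the wall and leaves it along the tangent with angle $\phi$. It meets the next coil at an unknown angle, which is the source of the variable delay in [1]. We move from the point of impact to the point where the wall has tangent angle exactly $\phi+2\pi+\alpha$. A suitably defined time margin can only increase under this move. This gives inequality (9) below, which has constant delay and is linear in the distribution of the tangent angle. One integration finishes the proof.

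No result of [1] is used. In particular, we neither need nor reprove the description of optimal continuations through which [1] reaches Theorem 1. Beyond calculus, we use only the classical fact that a simple arc does not separate the plane.

Following the fire along tangent rays is an idea from [3, 6, 1]. Testing a delay inequality against an exponential is a standard device in oscillation theory; see [5].

## 2. Constants and notation

Put
$$T=2\pi+\alpha,\qquad \kappa=\cos\alpha=\frac1{\bar\sigma},\qquad c=\frac1T\ln\frac{T}{\sin\alpha}>0 .$$
We need two facts about these numbers:
$$\kappa-c\sin\alpha=e^{-cT}, \tag{3}$$
$$c\,e^{3\pi c/2}>1. \tag{4}$$

By (1) we have $c=\cot\alpha-1/T$, so both sides of (3) equal $(\sin\alpha)/T$.

For (4), regard the left side of (1) as a function of $\alpha$. It tends to $+\infty$ at $0$, and its derivative is $(\sin2\alpha-T)/\sin^2\alpha-1/T<0$. Its value at $1.2$ is less than $7.5\cdot0.4-\ln7.4<1$. Hence $\alpha<1.2$, so $T<7.5$ and $\sin\alpha<15/16$. Since $t^{-1}\ln(16t/15)$ decreases for $t\ge3$, we get
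$$c>\frac{\ln 8}{7.5}>0.277,\qquad c\,e^{3\pi c/2}>0.277\,e^{1.3}>0.277\cdot3.66>1 .$$

**From now on we assume the hypotheses of Theorem 2 and suppose, for a contradiction, that the component of $0$ in $\mathbb C\setminus Z$ is bounded.** A simple arc does not separate the plane, so $\zeta(S)\in\zeta([0,S))$.

Attach the segment $[0,1]$ to the beginning of the wall. That is, put $L=S+1$ and
$$\gamma(t)=t\quad(0\le t\le1),\qquad \gamma(t)=\zeta(t-1)\quad(1\le t\le L).$$
The added segment is not part of the barrier. The curve $\gamma$ is injective on $[0,L)$. We have $\gamma'=e^{i\theta}$ a.e., where $\theta$ is nondecreasing, has all jumps less than $\pi$, and vanishes on $[0,1)$. From (2) we obtain:

> **(F)** If a path from $0$ first meets $Z$ after length $\lambda$, it does so at a point $\gamma(s)$ with $1\le s<L$ and $\kappa(s-1)\le\lambda$.

For $\phi\in\mathbb R$, let
$$\ell(\phi)=\big|\{t\in[0,L):\theta(t)\le\phi\}\big| .$$
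This is the parameter at which the tangent angle passes $\phi$. It equals $0$ for $\phi<0$, and equals $L$ if the angle never exceeds $\phi$.

Given $\phi$, define coordinates and a function $f$ by
$$x(s)+iy(s)=e^{-i\phi}\big(\gamma(s)-\gamma(\ell(\phi))\big),\qquad f(s)=\ell(\phi)+x(s)-\kappa(s-1). \tag{5}$$
In these coordinates the tangent ray with angle $\phi$ is the positive $x$-axis. If $\gamma(s)$ lies on this ray, then $f(s)$ is the firefighter's time margin over a fire that follows $\gamma$ and then the ray.

Call $s\in[1,L]$ a *crossing* (for $\phi$) if $y(s)=0<x(s)$ and $s$ is a limit of parameters in $[1,L]$ at which $y<0$.

## 3. Two geometric lemmas

The first lemma says that a fire following the wall and then a tangent ray is stopped either where the wall closes up or on the ray.

**Lemma 3.** *For every $\phi\in\mathbb R$, at least one of the following holds.*

* **(A)** *There is $a$ with $\gamma(a)=\gamma(L)$ and $\kappa(L-1)\le a\le\ell(\phi)$.*
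* **(B)** *There is a crossing $s$ such that $f(s)\ge0$ and $x(s)\le x(s')$ for every crossing $s'$.*

*Proof.* Write $\ell=\ell(\phi)$. If $\ell=L$, then (A) holds with $a=L$. So assume $\ell<L$.

Let $P:[0,\infty)\to\mathbb C$ be the unit-speed path that follows $\gamma$ up to $\gamma(\ell)$ and then continues straight with angle $\phi$. Its tangent angle is nondecreasing and varies by at most $|\phi|$. For $0<\varepsilon<1$, consider the outer parallel path
$$P(a)-i\varepsilon e^{i\beta},$$
where $a$ increases from $0$ and $\beta$ is the tangent angle of $P$ at $a$. At a corner, $\beta$ runs through the whole jump. Join $0$ to the start of this path by a segment, which misses $Z$. The total length up to the point labelled $(a,\beta)$ is at most $a+\varepsilon(1+|\phi|)$. The part with $a>\ell$ is the half-line $\{x>0,\ y=-\varepsilon\}$.

The path is unbounded, so it meets $Z$. By (F), its first point on $Z$ satisfies
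$$\gamma(s_\varepsilon)=P(a_\varepsilon)-i\varepsilon e^{i\beta_\varepsilon},\qquad \kappa(s_\varepsilon-1)\le a_\varepsilon+\varepsilon(1+|\phi|). \tag{6}$$
The numbers $a_\varepsilon$ are bounded because $Z$ is bounded. Along a sequence $\varepsilon\to0$ we therefore have $s_\varepsilon\to s\in[1,L]$ and $a_\varepsilon\to a$, with
$$\gamma(s)=P(a),\qquad \kappa(s-1)\le a .$$

*Suppose $a>\ell$.* Then $y(s_\varepsilon)=-\varepsilon$ for small $\varepsilon$, and $x(s)=a-\ell$. So $s$ is a crossing and $f(s)\ge0$. Let $s'$ be any crossing. By the intermediate value theorem, for small $\varepsilon$ the wall meets the half-line $\{x>0,\ y=-\varepsilon\}$ at points tending to $\gamma(s')$. Since $\gamma(s_\varepsilon)$ is the first point hit, $x(s)\le x(s')$. Thus (B) holds.

*Suppose $a\le\ell$.* Then $\gamma(s)=\gamma(a)$, so injectivity gives $s=L$ or $s=a$. If $s=L$, then (A) holds.

It remains to exclude $s=a$. In that case $1\le a\le \ell<L$. Put $b_\varepsilon=\min(a_\varepsilon,\ell)$. Then $\theta(b_\varepsilon-)\le\beta_\varepsilon\le\theta(b_\varepsilon+)$, and (6) gives
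$$-\varepsilon=\operatorname{Im}\Big(e^{-i\beta_\varepsilon}\big(\gamma(s_\varepsilon)-\gamma(b_\varepsilon)\big)\Big)=\int_{b_\varepsilon}^{s_\varepsilon}\sin(\theta(t)-\beta_\varepsilon)\,dt .$$
Both limits of integration tend to $a$, and $\theta$ varies by less than $\pi$ near $a$. So for small $\varepsilon$ the integrand is nonnegative for $t>b_\varepsilon$ and nonpositive for $t<b_\varepsilon$. The oriented integral is then nonnegative, a contradiction. ∎

The second lemma records a familiar picture: once a simple left-turning curve starts to wind inwards, it is trapped.

Fix $\phi$ such that none of the sets $\{\theta=\phi+k\pi\}$, $k\in\mathbb Z$, has positive length. This excludes only countably many $\phi$; call the remaining values *generic*. The words left, right, rising and falling will refer to the coordinates (5). Put
$$t_k=\ell(\phi+k\pi),\qquad A_k=\gamma([t_k,t_{k+1}]),\qquad I_k=y([t_k,t_{k+1}]).$$

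Call the piece $A_k$ *proper* if $t_k<t_{k+1}$. Since the jumps of $\theta$ are less than $\pi$, the proper pieces have consecutive indices. The pieces before them are the point $\gamma(0)$. The pieces after them, if any, are the point $\gamma(L)$.

Since $y'=\sin(\theta-\phi)$, a proper piece is a continuous graph over its range of heights $I_k$. It is strictly rising for even $k$ and strictly falling for odd $k$. In particular, one of $I_k$ and $I_{k+1}$ always contains the other. We also have:

> **(R)** Of two consecutive proper pieces, the rising one lies weakly to the right of the falling one at every common height.

To see this, suppose their junction is a top; a bottom is the same picture rotated by $\pi$. Near the junction, let $\beta\in(0,\pi)$ and $\beta'\in(\pi,2\pi)$ be directions of the rising and falling piece in the coordinates (5). They satisfy $\beta'-\beta<\pi$, so the slopes $dx/dy$ satisfy $\cot\beta<\cot\beta'$. Hence the rising piece is strictly to the right just below the top. By injectivity the two graphs cannot change sides.

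When $I_{k+1}\subset I_k$, let $D_k$ be the closed region between these two pieces. That is, $D_k$ is the union of the horizontal segments joining $A_{k+1}$ to $A_k$.

**Lemma 4.** *There is an index $m$, with $A_m$ proper, such that:*

1. *for $k<m$ we have $I_k\subset I_{k+1}$, and the inclusion is strict if $A_{k+1}$ is proper;*
2. *for $k\ge m$ we have $I_{k+1}\subset I_k$ and $\gamma([t_{k+1},L])\subset D_k$.*

*Proof.* Let $m$ be the first index such that $A_m$ is proper and $I_{m+1}\subset I_m$. It exists because $\sum_k|I_k|\le L$. Part 1 follows from this choice.

Let $k\ge m$ and suppose $I_{k+1}\subset I_k$. We claim that $A_{k+2}\subset D_k$. This is clear if $A_{k+2}$ is a point. Otherwise all three pieces are proper. Rotating the picture by $\pi$ if necessary, assume that $A_k$ rises.

The piece $A_{k+2}$ starts at the bottom of $A_{k+1}$. This point is strictly to the left of $A_k$, by (R) and injectivity. By (R) again, $A_{k+2}$ rises on the right of $A_{k+1}$. It meets neither $A_k$ nor $A_{k+1}$ at parameters in $(t_{k+2},t_{k+3})$. So it stays between these two graphs and cannot pass their common top. This proves the claim.

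The claim gives $I_{k+2}\subset I_{k+1}$ and $D_{k+1}\subset D_k$. Part 2 follows by induction, since $t_j\to L$ and $D_k$ is closed. ∎

## 4. The key inequality

**Proposition 5.** *For every generic $\phi>-2\pi$, we have $f(\ell(\phi+T))\ge0$.*

*Proof.* On $(t_2,t_3)$ the angle $\theta-\phi$ is nondecreasing and lies in $(2\pi,3\pi)$. Moreover,
$$f'=\cos(\theta-\phi)-\cos\alpha\quad\text{a.e.}$$
So the maximum of $f$ on $[t_2,t_3]$ is attained at $\ell(\phi+2\pi+\alpha)=\ell(\phi+T)$. It is therefore enough to find
$$s'\in[t_2,t_3]\quad\text{with}\quad f(s')\ge0. \tag{7}$$
Note that $t_2\ge1$, because $\phi+2\pi>0$.

Let $m$ be as in Lemma 4. We first show that
$$\text{either (A) holds, or (B) holds with } s>t_2. \tag{8}$$

Suppose $m\le0$. All heights of the curve lie in $I_m$, so $(-1)^m(y-y(t_m))\ge0$ on $[0,L]$. This function is the $y$-coordinate for the angle $\phi+m\pi$, so that angle has no crossing. By Lemma 3, (A) holds for $\phi+m\pi$. Since $\ell$ is nondecreasing, (A) holds for $\phi$ too.

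Suppose $m\ge1$. Then $I_k\subset I_0\subset[0,\infty)$ for all $k\le0$, so $y\ge0$ on $[0,t_1]$. The piece $A_1$ meets the $x$-axis only at a point with $x\le0$. This follows from (R) if $A_0$ is proper, and is immediate if $A_0$ is a point. Hence every crossing exceeds $t_2$, and Lemma 3 gives (8).

We now deduce (7).

*Case $m\le1$.* If (A) holds, then $x(L)=x(a)\ge-(\ell(\phi)-a)$, because $\gamma$ has unit speed. Hence
$$f(L)\ge a-\kappa(L-1)\ge0 .$$
So both alternatives in (8) provide some $s\ge t_2$ with $f(s)\ge0$. If $s\le t_3$, we are done. Otherwise $A_1$ and $A_2$ are proper. By Lemma 4 we have $\gamma(s)\in D_1$, and by (R) the right side of $D_1$ is $A_2$. Thus some $s'\in[t_2,t_3]$ has $x(s')\ge x(s)$. Since $s'<s$, we get $f(s')\ge f(s)\ge0$.

*Case $m\ge2$.* Since $t_2\ge1$ and $A_m$ is proper, the pieces $A_1$ and $A_2$ are proper. Hence $I_0\subsetneq I_1\subsetneq I_2$. The first inclusion extends the interval downwards and the second extends it upwards, so $I_0$ lies in the interior of $I_2$.

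By (R), the piece $A_2$ passes to the right of the common top of $A_0$ and $A_1$. By injectivity it does not meet $A_0$. So it passes strictly to the right of the bottom of $A_0$, which is the origin of the coordinates. This gives a crossing $s'\in(t_2,t_3)$ with $y<0$ on $[t_2,s')$.

If (A) holds, then $\kappa(s'-1)\le\kappa(L-1)\le\ell(\phi)$, so $f(s')\ge0$. If (B) holds with $s>t_2$, then $s\ge s'$ and $x(s)\le x(s')$. So again $f(s')\ge f(s)\ge0$. ∎

## 5. Proof of Theorem 2

Define the bounded function
$$K(v)=\begin{cases}1-\kappa,& v\le0,\\ \cos v-\kappa,& 0\le v\le T,\\ 0,& v\ge T.\end{cases}$$
By (5),
$$f(\ell(\phi+T))=\ell(\phi)+\int_{\ell(\phi)}^{\ell(\phi+T)}\cos(\theta(t)-\phi)\,dt-\kappa\,\ell(\phi+T)+\kappa .$$
Proposition 5 therefore says that
$$\kappa+\int_0^L K(\theta(t)-\phi)\,dt\ \ge\ 0\qquad\text{for a.e. }\phi>-2\pi. \tag{9}$$

Put $b=3\pi/2$ and
$$M(w)=\int_{-\infty}^{w}K(v)e^{cv}\,dv .$$
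Multiply (9) by $e^{-c\phi}$ and integrate over $\phi>-b$. Using Fubini's theorem and $\theta=0$ on $[0,1)$, we obtain
$$0\ \le\ \Big[\frac{\kappa e^{cb}}{c}+M(b)\Big]+\int_1^L e^{-c\theta(t)}\,M\big(b+\theta(t)\big)\,dt. \tag{10}$$
We show that the bracket is negative and the integrand is nonpositive.

For $0\le w\le T$, direct integration gives
$$M(w)=\frac{1+c\,e^{cw}(c\cos w+\sin w)}{c(1+c^2)}-\frac{\kappa e^{cw}}{c}.$$
At $w=b$, inequality (4) gives
$$\frac{\kappa e^{cb}}{c}+M(b)=\frac{1-c\,e^{3\pi c/2}}{c(1+c^2)}<0 .$$
So the bracket in (10) is negative, and in particular $M(b)<0$.

At $w=T$, identity (3) gives
$$M(T)=\frac{1-e^{cT}(\kappa-c\sin\alpha)}{c(1+c^2)}=0 .$$
The function $K$ is nonpositive on $[b,2\pi-\alpha]$, nonnegative on $[2\pi-\alpha,T]$, and zero afterwards. So on $[b,\infty)$ the function $M$ starts negative, decreases, increases to $0$, and then stays at $0$. Hence $M\le0$ on $[b,\infty)$. Since $\theta\ge0$, the integrand in (10) is nonpositive.

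The right side of (10) is therefore negative, a contradiction. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Identity (3) is the characteristic equation of the delay equation
$$r'(\phi)=r(\phi)\cot\alpha-\frac{r(\phi-2\pi-\alpha)}{\sin\alpha},$$
which governs the spiral built along the fire front at speed $1/\cos\alpha$ [6, 1]. When $\alpha$ is allowed to vary, this characteristic equation has a real root exactly for speeds at most $\bar\sigma$. The proof uses that root as the exponent of its weight. This explains why the threshold for that one spiral is also the threshold for all spirals.
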